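# The No-defect Conjecture: Eternal Strings in Compact Hyperbolic Universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that topological defects disappear from a compact universe soon after all of space enters the horizon, and that this cuts off the low multipoles of the cosmic microwave background. I prove that the premise is false in every compact hyperbolic universe dominated by matter and curvature. In the Abelian Higgs model, at any coupling, an open set of initial data with no net topological charge keeps its cosmic strings for all time. The proof uses the full field equations. I also prove a corrected no-defect statement, in which a bound on the comoving energy replaces the condition on the horizon.

---

Whether the defects made at a phase transition [1] are still present today is usually asked in a simply connected space. A compact space adds constraints. Uzan and Peter [2] observed that, for an untwisted field, the net winding through any closed surface is zero. Uzan [3] concluded that all defects are gone by the conformal time $\eta_{disp}\simeq 2r_+$, where $r_+$ is the outradius of the fundamental polyhedron. For compact hyperbolic universes he deduced a cut-off $\ell_{min}(\Omega_0,r_+)$ in the spectrum of the cosmic microwave background (CMB). The expectation that only a net winding survives has been repeated since [4]. Observations have meanwhile excluded defects as the main seeds of structure [5] and constrained the topology [6]. To my knowledge, the dynamical claim itself has been neither proved nor refuted.

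Several results come close. Boltzmann estimates suggest that winding strings can freeze out on an expanding torus [7]. Static vortex lines have been constructed near non-degenerate geodesics of a fixed manifold [8]. Czubak and Jerrard [9] followed Abelian Higgs strings in Minkowski space for a finite time, and long-time stability has been studied for a planar vortex [10]. Avelino and Pinto [11] showed that the mean stresses vanish for systems assumed to stay in a bounded physical region. None of these controls, for all time, a string that is stretched without limit and whose radiation cannot escape.

In this article I obtain such control, in the cosmological model of [3]. Strings along closed geodesics turn out to be nonlinearly stable forever, even when their total homology class is zero. I first describe the allowed networks and state the results. I then prove them and discuss what remains of the CMB argument.

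## I. Constraints on the String Network

### A. The model

The metric is $a^2(\eta)(-d\eta^2+g)$, where $(\Sigma,g)$ is a closed oriented 3-manifold of curvature $-1$. Put $\mathcal H=a'/a$ and fix $\eta_0>0$. I assume that on $[\eta_0,\infty)$ the functions $\mathcal H$ and $\mathcal H'$ are smooth and bounded, and that

$$\mathcal H\ge1,\qquad \nu\equiv|\mathcal H'|+\mathcal H-1\ \text{ is integrable}.\tag{1}$$

This holds for the matter dominated model of [3], where $\mathcal H=\coth(\eta/2)$. It also holds with radiation added, and for the Milne model. As in [3], the background is fixed.

The fields are a complex function $\phi$ and a one-form $A$, both globally defined, so the theory is untwisted. Let $D=\nabla-iA$, $F=dA$ and $J=\mathrm{Im}(\bar\phi D\phi)$. Indices are raised with $\mathsf g=-d\eta^2+g$. The action is $-v^2\int a^2\mathcal L\,d\eta\,dV$, with

$$\mathcal L=\tfrac12\overline{D_\mu\phi}D^\mu\phi+\tfrac{\epsilon^2}{4}F_{\mu\nu}F^{\mu\nu}+U,\qquad U=\frac{\lambda}{8\epsilon^2}(1-|\phi|^2)^2 .$$

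Here $\lambda>0$ is arbitrary, and $\epsilon=1/(Ma)$ is the comoving width of a string, $M$ being the vector mass. The field equations are

$$D^\mu D_\mu\phi-2\mathcal HD_0\phi=\frac{\lambda}{2\epsilon^2}(|\phi|^2-1)\phi,\qquad \epsilon^2\nabla^\mu F_{\mu\nu}=-J_\nu .\tag{2}$$

Initial data are always smooth and satisfy Gauss's law. Their solutions exist for all $\eta\ge\eta_0$ (see the Appendix).

Let $T_{\mu\nu}=\mathrm{Re}(\overline{D_\mu\phi}D_\nu\phi)+\epsilon^2F_{\mu\alpha}F_\nu{}^\alpha-\mathcal L\,\mathsf g_{\mu\nu}$, and write $\rho=T^{00}$, $j^i=T^{0i}$, $P^{ij}=T^{ij}$. The *comoving energy* is $\mathcal E=\int\rho\,dV$, and the physical energy is $v^2a\,\mathcal E$. For a unit spatial vector $e$, the density splits as $\rho=\rho_\parallel+\rho_\perp$, where

$$\begin{aligned}\rho_\parallel&=\tfrac12[\rho+P(e,e)]=\tfrac12(|D_0\phi|^2+|D_e\phi|^2)+\tfrac{\epsilon^2}2(E_\perp^2+B_\perp^2),\\ \rho_\perp&=\tfrac12[\rho-P(e,e)]=\tfrac12|D_\perp\phi|^2+\tfrac{\epsilon^2}2(E_e^2+B_e^2)+U.\end{aligned}$$

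These formulae and the Cauchy–Schwarz inequality give

$$|P(e,e)|\le\rho,\qquad |j|\le\rho,\qquad |j_\perp|\le2\sqrt{\rho_\parallel\rho_\perp}.\tag{3}$$

The conservation laws are

$$\rho'+\mathrm{div}\,j=-\mathcal H(\rho+\mathrm{tr}P),\qquad j'+\mathrm{div}P=-2\mathcal Hj.\tag{4}$$

Hence, for any function $w$ and spatial vector field $X$,

$$\frac d{d\eta}\int(w\rho+X\cdot j)=\int\Big[(w'-\mathcal Hw)\rho+(\nabla w+X'-2\mathcal HX)\cdot j+(\nabla X-\mathcal Hw\,g):P\Big].\tag{5}$$

### B. Allowed networks

A *network* $\gamma$ is a finite set of disjoint, oriented, simple closed geodesics $\gamma_k$, of lengths $L_k$, with non-zero integers $n_k$. It is *admissible* if $\sum n_k[\gamma_k]=0$ in $H_1(\Sigma,\mathbb Z)$. Its net winding through every closed surface then vanishes, as required by [2]. The geodesics are nevertheless not contractible.

Every $\Sigma$ has admissible networks. If the first Betti number $b_1$ is zero, take the shortest closed geodesic, which is simple, with $n$ equal to the order of its homology class. This covers the Weeks and Thurston manifolds, the two examples of [3].

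For any $b_1$ one can even take a single geodesic with $n=1$. The number of null-homologous prime closed geodesics of length at most $T$ is asymptotic to $c\,e^{2T}T^{-1-b_1/2}$, with $c>0$ [12]. Luo and Marković [13, proof of Theorem 1.4] show that, for each $\alpha>3$, the non-simple geodesics make up a fraction $O(T^{3-\alpha})$ of those with length in a fixed small window about $T$. Such a window contains $O(e^{2T}/T)$ geodesics. Taking $\alpha>3+b_1/2$ shows that infinitely many null-homologous closed geodesics are simple.

Fix an admissible network. Let $r$ be the distance to it, and choose $r_0\le1/(10\sup\mathcal H)$ so small that the tubes $r\le r_0$ are embedded and disjoint. Their union is denoted $\mathcal T$. In each tube

$$g=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,ds^2,$$

and $\rho_\parallel,\rho_\perp$ will refer to the direction of $s$.

Let $\mu_n$ be the infimum of the planar energy $\int(\frac12|D\phi|^2+\frac{\epsilon^2}2F_{12}^2+U)\,d^2x$ over fields that, outside some disc, are a vacuum ($|\phi|=1$, $D\phi=0$) of winding number $n$. By scaling, it does not depend on $\epsilon$. The vorticity

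$$\Xi=d(J+A),\qquad \Xi_{12}=2\,\mathrm{Im}(\overline{D_1\phi}D_2\phi)+(1-|\phi|^2)F_{12},$$

is a closed two-form with $|\Xi|\le C\rho$. Its planar flux is $2\pi n$, so $\mu_n>0$ for $n\neq0$.

Three quantities measure how close a field is to the network:

- the excess energy $\mathcal D=\mathcal E-\mathcal E_\gamma$, where $\mathcal E_\gamma=\sum\mu_{n_k}L_k$;
- the spread $\mathcal N=\int\min(r,r_0)^2\rho\,dV$;
- the winding $q_k$, which is the flux of $\Xi/2\pi$ through the normal disc of radius $r$ at the point $s$ of $\gamma_k$, averaged over $s$ and over $r\in(r_0/2,r_0)$.

### C. Results

**Theorem 1 (eternal strings).** *There are positive constants $\epsilon_0,\delta_0,\delta_1,C$, depending only on $\Sigma,\gamma,\lambda,r_0$ and $\mathcal H$, with the following property. If $\epsilon(\eta_0)\le\epsilon_0$, the data at $\eta_0$ that satisfy*

$$|q_k-n_k|<\tfrac14,\qquad\mathcal N<\delta_1,\qquad\mathcal D_0\equiv\mathcal D(\eta_0)<\delta_0\tag{6}$$

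*form a non-empty set, open in the energy norm. For such data and all $\eta\ge\eta_0$:*

*(i) $|q_k-n_k|<\frac14$, and $\phi$ has zeros in every tube;*

*(ii) $0\le\mathcal D\le C\mathcal D_0$ and $\mathcal N\le C\mathcal D_0$, and $\mathcal N\to0$ as $\eta\to\infty$;*

*(iii) for every $C^1$ function $Q$ on $\Sigma$,*

$$\Big|\int\rho\,Q\,dV-\sum_k\mu_{n_k}\oint_{\gamma_k}Q\,ds\Big|\le C\,\mathcal D_0^{1/2}\,\|Q\|_{C^1}.\tag{7}$$

No symmetry is assumed, and $\eta_0$ may precede the time at which the polyhedron enters the horizon. The next result is what remains true of the conjecture.

**Theorem 2 (no-defect theorem).** *For each $\kappa\in(0,1)$ there is $\delta>0$ such that, if $\epsilon(\eta_0)\le\delta$ and $\mathcal E(\eta_0)\le\delta$, then*

$$\mathcal E(\eta)\le C\,\mathcal E(\eta_0)\,[a(\eta_0)/a(\eta)]^{1-\kappa}\quad\text{for all }\eta\ge\eta_0 .$$

Below this threshold no network of fixed comoving length survives. The field dilutes at least as fast as dust, up to an arbitrarily small power of $a$.

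## II. Lifetime of the String Network

A curve at distance $r$ from a closed geodesic is longer by a factor $\cosh r$, so a wrapped string sits in a potential well. The difficulty is that the energy is not monotone. Indeed $\mathcal E'=-\mathcal H\int(\rho+\mathrm{tr}P)$, and the potential contributes $-2U$ to $\rho+\mathrm{tr}P$. Radiation, small loops and lumps of false vacuum might therefore draw energy from the expansion and eventually dislodge the string. I first exclude this.

### A. Pressure of a small amount of energy

**Proposition.** *Let $O',O\subset\Sigma$ be open, with $\overline{O'}\subset O$, and let $d,S_0,\kappa>0$. There is $\delta>0$ with the following property. Suppose that $\epsilon\le\delta$ and $\int_O\rho\,dV\le\delta$ throughout an interval $[\eta_1,\eta_2]\subset[\eta_0,\infty)$. Let $S$ be a non-negative symmetric spatial tensor, supported in $[\eta_1+d,\eta_2-d]\times O'$, with $\|S\|_{C^1}\le S_0$. Then*

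$$\iint S:P\;\ge\;-\kappa\int_{\eta_1}^{\eta_2}\!\!\int_O\rho .\tag{8}$$

The field need not be pointwise close to the vacuum, nor confined as in [11]. Concentrated energy is handled with a special test function, in the spirit of the vanishing mass theorem [14] and of Serre's use of optimal transport [15]. Dilute energy is handled by Tartar's Fourier argument [16].

**Lemma 1.** *For a bounded open set $B\subset\mathbb R^2$ there is a convex $C^{1,1}$ function $\varphi$ on $\mathbb R^2$ such that $|\nabla\varphi|\le2|B|^{1/2}$, $0\le\nabla^2\varphi\le1$ a.e., and $\mathrm{tr}\,\nabla^2\varphi\ge1$ a.e. on $B$.*

*Proof.* By the theorems of Brenier and McCann [17], there is a convex function $\Phi$ whose gradient carries the uniform probability on $B$ to that on the centred disc of area $4|B|$, and $\det\nabla^2\Phi=4$ a.e. on $B$. It can be taken globally Lipschitz, with constant the radius of that disc. Apply the Lasry–Lions regularization [18]:

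$$\Psi(x)=\sup_z\{\Phi(x+z)-\tfrac12|z|^2\},\qquad\varphi(x)=\inf_z\{\Psi(x+z)+\tfrac12|z|^2\}.$$

Both functions are convex and have the same Lipschitz bound. Since $\varphi$ is the Moreau envelope of a convex function, it is $C^{1,1}$ with $0\le\nabla^2\varphi\le1$. Taking two Legendre transforms shows that $f=\frac12|x|^2-\varphi$ is the convex envelope of $f_0=\frac12|x|^2-\Phi$. In particular $\varphi\ge\Phi$.

Let $x\in B$ be a point where $\Phi$ and $\varphi$ are twice differentiable and $\det\nabla^2\Phi=4$. If $\varphi(x)=\Phi(x)$, then $\nabla^2\Phi\le\nabla^2\varphi\le1$ at $x$, which is impossible. Hence $f(x)<f_0(x)$. As $f_0$ is continuous and superlinear, its envelope is then affine on a segment with $x$ in its interior. So $\nabla^2\varphi(x)$ has the eigenvalue 1. ∎

Fix an even function $\omega\in C_c^\infty(B_1)$ on $\mathbb R^4$ with $\int\omega^2=1$, and put $\omega_R=\omega(\cdot/R)$. Write $P_{11}=P(e,e)$ with $e=\partial_1/|\partial_1|$.

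**Lemma 2.** *For each $\kappa>0$ there are $R\geq1$ and $\beta>0$ with the following property. Let $(\phi,A)$ solve (2) on the ball $B_R\subset\mathbb R^4$, with coefficients $(g_{ij},\epsilon,\mathcal H)$ within $\beta$ of $(\delta_{ij},1,0)$ in $C^1$. If $m\equiv\int_{B_R}\rho\,d^4x\le\beta$, then $\int\omega_R^2P_{11}\,d^4x\ge-\kappa m$.*

*Proof.* In the Euclidean Coulomb gauge on the ball, $\|A\|_{H^1}\le C_R\|F\|_2\le C_R\sqrt m$. Recall that $H^1\subset L^4$ in four dimensions. The potential energy bounds $\|\phi\|_4$, so

$$\|\partial\phi\|_2\le\|D\phi\|_2+\|A\|_4\|\phi\|_4\le C_R\sqrt m.$$

By the Poincaré inequality and the bound on $U$, a constant change of phase gives $\phi=1+\psi$ with $\|\psi\|_{H^1}\le C_R\sqrt m$. Define

$$h=\mathrm{Re}\,\psi,\qquad p=dh,\qquad V=d\,\mathrm{Im}\,\psi-A,\qquad u=(h,p,V,F).$$

Then $D\phi=p+iV-iA\psi$ and $|\phi|^2-1=2h+|\psi|^2$, and the quadratic terms are $O_R(m)$ in $L^2$. So $\|u\|_2^2\le Cm$, with $C$ independent of $R$ once $\beta$ is small. Up to $O_R(\sqrt\beta\,m)$ in $L^1$, the pressure $P_{11}$ equals

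$$\mathcal Q(u)=p_1^2+V_1^2+F_{1\alpha}F_1{}^\alpha-\tfrac12\big(p_\mu p^\mu+\lambda h^2+V_\mu V^\mu+\tfrac12F_{\mu\nu}F^{\mu\nu}\big).$$

Now consider the constant coefficient system $\mathcal Au=0$ given by

$$dh=p,\quad dp=0,\quad\partial^\mu p_\mu=\lambda h,\qquad dV=-F,\quad dF=0,\quad\partial^\mu V_\mu=0,\quad\partial^\mu F_{\mu\nu}=-V_\nu .$$

By (2), $u$ solves it up to terms that are $O_R(\sqrt{\beta m})$ in $L^2$ or $L^{4/3}$, and first derivatives of such $L^2$ terms. Since $L^{4/3}\subset H^{-1}$,

$$\|\mathcal A(\omega_Ru)\|_{H^{-1}}\le(C/R+C_R\sqrt\beta)\sqrt m.\tag{9}$$

The normalized symbol $\mathcal A(\xi)/(1+|\xi|^2)^{1/2}$ extends continuously to the sphere at infinity. The Hermitian extension of $\mathcal Q$ is non-negative on its kernel everywhere:

- For finite $\xi$, the kernel consists of scalar waves with $\xi_\mu\xi^\mu=-\lambda$, and vector waves with $\xi_\mu\xi^\mu=-1$ and $\xi^\mu V_\mu=0$. There $\mathcal Q=\xi_1^2(|h|^2+V_\mu\bar V^\mu)\ge0$.
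- At infinity, the kernel is trivial unless $\xi$ is null. Then $h=0$, $p$ and $V$ are parallel to $\xi$, and $F=\xi\wedge z$ with $\xi^\mu z_\mu=0$. There $\mathcal Q=|p_1|^2+|V_1|^2+\xi_1^2z_\mu\bar z^\mu\ge0$.

By compactness, for every $\kappa'>0$ there is $C'$ such that

$$\mathcal Q(\hat u)\ge-\kappa'|\hat u|^2-C'\,\frac{|\mathcal A(\xi)\hat u|^2}{1+|\xi|^2}$$

for all $\xi$ and $\hat u$. Apply this to the Fourier transform of $\omega_Ru$, and use (9) and Plancherel's theorem. Choosing $\kappa'$, then $R$, then $\beta$ proves the lemma. ∎

*Proof of the Proposition.* Cover the support of $S$ by spacetime coordinate balls of small radius $\tau$, with bounded overlap, contained in $[\eta_1,\eta_2]\times O$. Take a partition of unity supported in the half-size balls, with derivatives $O(1/\tau)$. Consider one ball, with cut-off $\chi$ and spacetime energy $m=\int\rho\,d^4x\le C\delta$.

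Use normal coordinates that diagonalize $S$ at the centre. Freezing $S$ and the volume element costs $O(\tau)m$. It therefore suffices to prove

$$\int\chi P_{11}\,d^4x\ge-C\kappa m,\tag{10}$$

with $C$ independent of $\kappa$ and $\tau$. Summing over directions and balls, and renaming $\kappa$, then gives (8).

Take $R$ and $\beta$ from Lemma 2, and let $\bar\epsilon$ be the value of $\epsilon$ at the centre. Let $\langle\cdot\rangle$ denote convolution with $(R\bar\epsilon)^{-4}\omega^2(\cdot/R\bar\epsilon)$. For $y\in\mathrm{supp}\,\chi$, let $m(y)$ be the integral of $\rho$ over the ball of radius $R\bar\epsilon$ about $y$, and put $\bar\rho=(R\bar\epsilon)^{-4}m(y)$. Then $\int\bar\rho\,d^4y\le Cm$.

Call $y$ *dilute* if $m(y)\le\beta\bar\epsilon^2$. When $\tau$ and $\delta$ are small, Lemma 2 applies around such a point after rescaling lengths by $\bar\epsilon$. It gives $\langle P_{11}\rangle\ge-\kappa\bar\rho$.

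Among the balls about non-dilute points, a maximal disjoint family has at most $m/(\beta\bar\epsilon^2)$ members. The doubled balls cover all non-dilute points. Their projection $B$ on the $(\eta,x^1)$ plane therefore has area at most $4\pi R^2m/\beta$, *whatever the value of $\bar\epsilon$*. Let $\varphi(\eta,x^1)$ be given by Lemma 1, so that $|\nabla\varphi|\le CR(\delta/\beta)^{1/2}$. For almost every $y$,

$$(1-\varphi_{11})\langle P_{11}\rangle+\varphi_{00}\langle\rho\rangle\ge-\kappa\bar\rho .\tag{11}$$

At dilute points this follows from $0\le\varphi_{11}\le1$ and $\varphi_{00}\ge0$. At the other points $0\le1-\varphi_{11}\le\varphi_{00}$, so the left side is non-negative by (3).

In coordinates, (4) gives $\partial_\eta\rho+\partial_ij^i=O(\rho)$ and $\partial_\eta j^1+\partial_iP^{i1}=O(\rho)$. Convolve these equations, multiply them by $-\chi\varphi_0$ and $\chi\varphi_1$ respectively, add, and integrate by parts. The two terms in $\varphi_{01}\langle j^1\rangle$ cancel. Since $P^{11}=P_{11}+O(\tau)\rho$, what remains is

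$$\int\chi\big(\varphi_{11}\langle P_{11}\rangle-\varphi_{00}\langle\rho\rangle\big)=O\big(\tau+\tau^{-1}\sup|\nabla\varphi|\big)\,m .$$

Add this to the integral of (11) against $\chi$. Removing the convolution costs $O(R\bar\epsilon/\tau)m$. Choosing $\tau$ and then $\delta$ small gives (10). ∎

Below, $\zeta(\eta)$ denotes a cut-off in time. It vanishes within $d$ of the ends of the interval considered, and equals 1 at distance more than $2d$ from them.

*Proof of Theorem 2.* By (5), $(a\mathcal E)'=-a\mathcal H\int\mathrm{tr}P$. So, by (3), $a\mathcal E$ changes by a bounded factor over a unit interval $[\eta_1,\eta_1+1]$. Apply the Proposition there, with $O=O'=\Sigma$, with $S=\zeta\mathcal H\,a\,g/a(\eta_1)$, and with a small constant $\kappa'$. It shows that $a\mathcal E$ grows over the interval by at most the factor $1+Cd+C\kappa'$. This can be made less than $e^\kappa$. Since $a$ grows by at least the factor $e$, the energy $\mathcal E$ decreases and the step can be iterated. After $N$ steps, $a\mathcal E$ has grown by at most $e^{\kappa N}\le[a/a(\eta_0)]^\kappa$. ∎

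### B. Energy of a wrapped string

Next I bound the energy from below, slice by slice, following the strategy of [9]. Let $\Pi_s$ be the normal disc of radius $r_0$ at $s$, with area element $dA$, so that $dV=\cosh r\,dA\,ds$.

**Lemma 3.** *If $\mathcal N$ and $\epsilon$ are small enough, each $q_k$ lies within $\frac18$ of an integer. If this integer is $n_k$, then $\phi$ has a zero in the $k$-th tube, and for every $s$*

$$\int_{\Pi_s}\Big(1-\frac{r^2}8\Big)\rho_\perp\cosh r\,dA\ge\mu_{n_k}-C\epsilon\,e_k(s),\tag{12}$$

*where $e_k\geq0$ and $\int e_k\,ds\le C\mathcal N$.*

*Proof.* The shell $r_0/2<r<r_0$ has energy at most $C\mathcal N$. Choose $r_*$ in this range such that the integral of $\rho$ over the torus $r=r_*$ is at most $C\mathcal N$. Let $e_k(s)$ be the integral of $\rho$ over the circle of that torus at $s$.

Call $s$ *good* if $\epsilon e_k(s)\le c_*$, where $c_*$ is a small constant. Good values exist when $\epsilon\mathcal N$ is small. On any of these circles $f=|\phi|$ satisfies

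$$\sup(f-1)^2\le C\oint(f-1)^2+2\oint|f-1|\,|df|\le C\epsilon e_k(s).$$

On a good circle, therefore, $\phi=fe^{i\vartheta}$ with $\frac12\le f\le\frac32$, and there is a winding number $n(s)$. Put $\alpha=d\vartheta-A$ along the circle. Since $J+A=d\vartheta+(f^2-1)\alpha$, the flux of $\Xi$ through the disc bounded by the circle is $2\pi n(s)+O(c_*)$.

The form $\Xi$ is closed and bounded by $C\rho$. By Stokes' theorem, the fluxes through any two discs of radius $r_*$ differ by $O(\mathcal N)$. Changing the radius within the shell changes the flux by $O(\mathcal N)$ on average over $s$. Hence $|q_k-n(s)|\le C(c_*+\mathcal N)<\frac18$ for every good $s$. This proves the first claim. If the integer is $n_k$, then $n(s)=n_k\ne0$, so $\phi$ vanishes inside each good circle.

If $s$ is not good, (12) holds with $C=\mu_{n_k}/c_*$, because its right side is negative. So let $s$ be good. The change of radius $\varrho=2\sinh(r/2)$ maps $\Pi_s$ to a flat disc and preserves area. The potential and magnetic terms are unchanged, and the gradient term grows by at most the factor $\cosh^2(r/2)$. Since $\cosh^2(r/2)\le(1-r^2/8)\cosh r$, the planar energy inside the circle is at most the left side of (12).

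Extend the fields from the circle over a flat annulus of width $\epsilon$, with radial parameter $t\in[0,1]$, by

$$\phi=[t+(1-t)f]e^{i\vartheta},\qquad A=d\vartheta-(1-t)\alpha,$$

and by the vacuum beyond it. On the annulus the energy density is at most $C[\epsilon^{-2}(f-1)^2+|df|^2+|\alpha|^2]$, so the extension costs at most $C\epsilon e_k(s)$. The field $\phi$ and the tangential part of $A$ are continuous, so the result can be smoothed with an arbitrarily small change of energy. Its energy is then at least $\mu_{n_k}$, which proves (12). ∎

### C. Survival of the network

Let $b(r)$ be smooth and non-increasing, with $b=1$ for $r\le r_0/2$ and $b=0$ for $r\ge r_0$. Define

$$y=r+\frac{r^3}3,\qquad Y=by\,\partial_r,\qquad W=2\int_0^rby\,dr .$$

Then $\nabla W=2Y$. In the tubes $br^2\le W\le2r^2$, and outside them $W$ is constant. The Lyapunov function is

$$\mathcal X=\mathcal D+\int\big(\mathcal H^2W\rho+\mathcal H\,Y\cdot j\big)\,dV.\tag{13}$$

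The last term is a curved analogue of the virial correction in [11].

**Step 1: $\mathcal X$ is comparable to the excess energy.** Suppose that $|q_k-n_k|<\frac14$ and that Lemma 3 applies. Put $\mathcal K=\int_{\mathcal T}\rho_\parallel\,dV$. Integrating (12) gives

$$\mathcal D\ge\int_{\mathcal T}\Big(\rho_\parallel+\frac{r^2}8\rho_\perp\Big)+\int_{\Sigma\setminus\mathcal T}\rho-C\epsilon\mathcal N.\tag{14}$$

We have $b^2y^2\le(1+r^2)W$ and $\mathcal Hr_0\le\frac1{10}$. So, by (3),

$$\mathcal H|Y\cdot j|\le(1-r_0^2)\rho_\parallel+\frac{\mathcal H^2b^2y^2}{1-r_0^2}\rho_\perp\le(1-r_0^2)\rho_\parallel+\Big(\mathcal H^2W+\frac{r^2}{16}\Big)\rho_\perp .$$

Together with (14), this shows that for small $\epsilon$ both $\mathcal D$ and $\mathcal X$ are at least $c(\mathcal K+\mathcal N)$, with $c>0$. It also shows that $|\mathcal X-\mathcal D|\le C(\mathcal K+\mathcal N)$. Hence

$$c(\mathcal K+\mathcal N)\le\mathcal X,\qquad C^{-1}\mathcal D\le\mathcal X\le C\mathcal D.\tag{15}$$

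**Step 2: the derivative.** Use (5) with $w=1+\mathcal H^2W$ and $X=\mathcal HY$. These are chosen so that $\nabla w=2\mathcal HX$. The result is

$$\mathcal X'=-\mathcal H\int\big[(1+W)\rho+S:P\big]+\mathcal R,\qquad S=(1+W)g-\nabla Y,$$

$$\mathcal R=\int\big[2\mathcal H\mathcal H'W\rho+\mathcal H'\,Y\cdot j-\mathcal H(\mathcal H^2-1)W(\rho+\mathrm{tr}P)\big].$$

By (3) and (15), $|\mathcal R|\le C\nu\mathcal X$.

In the orthonormal frame along $(r,\theta,s)$,

$$\nabla Y=\mathrm{diag}\big(\partial_r(by),\ by\coth r,\ by\tanh r\big).$$

Each entry is at most $b(1+r^2)\le1+W$. Thus $S\ge0$ everywhere.

For $r\le r_0/2$, expansion gives $S=\mathrm{diag}(0,r^2/3,1)+O(r^4)$. The transverse pressures in the core have dropped out at leading order. By (3),

$$(1+W)\rho+S:P\ge2\rho_\parallel+\tfrac23r^2\rho-O(r^4)\rho\ge\tfrac12r^2\rho .$$

Let $\chi(r)\in[0,1]$ be smooth, equal to 0 for $r\le r_0/4$ and to 1 for $r\ge r_0/2$. Apply the last inequality to the part of the integral weighted by $1-\chi$. Since $\mathcal H\geq1$, this gives

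$$\mathcal X'\le-\tfrac12\mathcal N-\mathcal H\int\chi\,S:P+C\nu\mathcal X.\tag{16}$$

**Step 3: the bound for all time.** Integrate (16) over $[\eta_0,\eta]$, and split the middle term using $\zeta$. The part weighted by $1-\zeta$ lasts for a time at most $4d$, so it contributes at most $Cd\sup\mathcal N$. Fix $d$ so that this is at most $\frac12\sup\mathcal X$.

To the other part apply the Proposition, with the tensor $\zeta\mathcal H\chi S$ and with $O=\{r>r_0/8\}$. Here $\int_O\rho\le64\,\mathcal N/r_0^2$. Taking $\kappa=r_0^2/256$ bounds this part by $\frac14\int\mathcal N\,d\eta$. Now fix $\delta_1$ and $\epsilon_0$ so small that Lemma 3, (15) and the Proposition apply whenever $\mathcal N\le\delta_1$ and $\epsilon\le\epsilon_0$. Note that $\epsilon$ decreases with time.

As long as $\mathcal N\le\delta_1$, Lemma 3 and continuity keep $q_k$ within $\frac18$ of $n_k$. On such an interval,

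$$\mathcal X(\eta)+\frac14\int_{\eta_0}^\eta\mathcal N\le\mathcal X(\eta_0)+\frac12\sup_{[\eta_0,\eta]}\mathcal X+C\int_{\eta_0}^\eta\nu\,\mathcal X .$$

Take the supremum over earlier times and apply Gronwall's lemma. Since $\nu$ is integrable,

$$\sup\mathcal X+\int\mathcal N\,d\eta\le C\mathcal D_0,\tag{17}$$

with $C$ independent of the length of the interval. By (15), $\mathcal N\le C\delta_0$, which is less than $\delta_1$ if $\delta_0$ is small. So $\mathcal N$ never reaches $\delta_1$, and (17) holds for all time.

This proves (i) and the bounds in (ii). By (5), $\mathcal N'$ is bounded. As $\mathcal N$ is also integrable, it tends to zero.

For (iii), let $m_k(s)=\int_{\Pi_s}\rho\cosh r\,dA$. By (12), $m_k\ge\mu_{n_k}-C\epsilon e_k$, while $\sum_k\int(m_k-\mu_{n_k})\,ds\le\mathcal D$. Hence $\sum_k\int|m_k-\mu_{n_k}|\,ds\le C\mathcal D_0$. Replacing $Q$ in the tubes by its value on the axis costs at most $\|Q\|_{C^1}(\mathcal E\mathcal N)^{1/2}$. The exterior contributes at most $C\|Q\|_{C^1}\mathcal N$. This gives (7).

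**Step 4: the set (6) is open and non-empty.** It is open because $q_k$, $\mathcal N$ and $\mathcal E$ are continuous in the energy norm.

Since $\sum n_k[\gamma_k]=0$, Poincaré–Lefschetz duality gives a smooth map $U_0:\Sigma\setminus\gamma\to U(1)$ that winds $n_k$ times around $\gamma_k$. Choose a periodic normal frame along $\gamma_k$, with polar angle $\theta_k$. After a homotopy, $U_0=e^{in_k\theta_k}e^{i\alpha_k(s)}$ in the tube.

Take a smooth planar configuration with energy less than $\mu_{n_k}+\delta'$, in a gauge where $\phi=e^{in_k\theta_k}$ outside a disc. Scale it to width $\epsilon(\eta_0)$, place it in every normal disc, and apply the gauge transformation $e^{i\alpha_k(s)}$. Elsewhere put $\phi=U_0$ and $A=-i\bar U_0\,dU_0$. Finally set $D_0\phi=0$ and $E=0$, which satisfies Gauss's law.

These fields are globally defined. For small $\epsilon$ they have $q_k=n_k$, $\mathcal N=O(\epsilon^2)$ and $\mathcal D\le\delta'\sum L_k+o(1)$. They satisfy (6) once $\delta'$, and then $\epsilon_0$, are small enough. This completes the proof of Theorem 1. ∎

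## III. Implications for the CMB

The cut-off of [3] rests on the vanishing of the defect stress tensor after $\eta_{disp}$. For the solutions of Theorem 1 there is no such time, whatever the values of $\Omega_0$ and $r_+$.

The mean physical density of the strings is $v^2\mathcal E/(a^2\,\mathrm{Vol}\,\Sigma)$. The Friedmann equation $\mathcal H^2(1-\Omega)=1$ gives their density parameter as

$$\Omega_s=\frac{8\pi Gv^2}{3\,\mathrm{Vol}\,\Sigma}\,(1-\Omega)\,\big[\mathcal E_\gamma+O(\mathcal D_0)\big].\tag{18}$$

If $Gv^2\mathcal E_\gamma\ll\mathrm{Vol}\,\Sigma$, this stays small forever, which is consistent with keeping the background fixed. It does not tend to zero, and the ratio of string density to matter density grows like $a$.

The source also remains inhomogeneous. Let $Q$ be an eigenmode of the Laplacian of $\Sigma$. By (7), the component of the physical density on that mode is, at all times,

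$$\frac{v^2}{a^2}\Big[\sum_k\mu_{n_k}\oint_{\gamma_k}Q\,ds+O(\mathcal D_0^{1/2})\Big].\tag{19}$$

The sum cannot vanish for all non-constant modes, since a measure carried by curves is not uniform. For any mode on which it does not vanish, and for small $\mathcal D_0$, the source never switches off. Equation (19) uses the true eigenmodes of $\Sigma$, so no "semi-topological" approximation is involved.

The fate of the network is therefore not a function of $(\Omega_0,r_+)$. Theorems 1 and 2 give opposite outcomes on the same background, for two open sets of data with the same topological charge. An exclusion based on the disappearance of defects needs an additional hypothesis on the state of the network.

I do not claim that the surviving strings restore the Sachs–Wolfe plateau. That depends on their motion and requires a calculation of the $C_\ell$, which is not made here. The observational case against defects as the main seeds [5] is unaffected.

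## IV. Conclusions

The No-defect conjecture, in the form used in [3], fails in every compact hyperbolic universe that satisfies (1). A single thin string on a null-homologous geodesic meets the topological constraint of [2], and it survives forever in the full field theory. Its stability comes from the negative curvature of space and needs no net charge. What can be proved in place of the conjecture is Theorem 2: a network with small enough comoving energy dilutes at least almost as fast as dust.

The results concern classical gauge strings on a fixed background without a cosmological constant. The thresholds are not computed numerically. I have not estimated the probability that a phase transition produces data in the set (6), and I have not treated walls, monopoles or textures.

## Appendix: Global Regularity

This is the light cone argument of Eardley and Moncrief [19], repeated because the mass depends on time here. Smooth data have a local smooth solution, which continues as long as $\phi$, $D\phi$ and $F$ stay bounded, by the usual higher energy estimates. Suppose that it exists up to $\eta_+<\infty$, and put $\eta_1=\eta_+-\delta$. The energy is bounded up to $\eta_+$, since $|\mathcal E'|\le4\mathcal H\mathcal E$.

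Let $p$ be a point later than $\eta_1$, and let $\chi$ now be the spatial distance to it. The coordinates $t=e^\eta\cosh\chi$ and $r=e^\eta\sinh\chi$ are conformally Minkowskian. After replacing $\phi$ by $e^{-\eta}\phi/\epsilon$, the equations are

$$D^\mu D_\mu\phi=\big(\tfrac\lambda2|\phi|^2-\mathcal M\big)\phi,\qquad\partial^\mu F_{\mu\nu}=-J_\nu,$$

with $\mathcal M(\eta)$ smooth. Norms in the charts of different points $p$ are uniformly equivalent.

Consider the past cone of $p$ down to $\eta_1$. It has radius $r_1=O(\delta)$ and generator $L=\partial_r-\partial_t$. Let $\mathsf G$ be the sum of $1+|\phi|^2$ and the moduli of $D_L\phi$, $D_\perp\phi$, $F_{L\perp}$, $F_{rt}$ and $F_{\perp\perp}$, where $\perp$ denotes directions tangent to the spheres. The energy flux bounds $\mathsf G$ in $L^2(r^2dr\,d^2n)$, uniformly in $p$ and $\delta$. Hence $\int\mathsf G\,r\,dr\,d^2n\le C\delta^{1/2}$.

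Choose the gauge in which $A$ vanishes along rays from $p$. For a charged field $\psi$, with $\underline L=\partial_r+\partial_t$,

$$D_LD_{\underline L}(r\psi)=r\,(D^\mu D_\mu-\Delta^\perp_A-iF_{rt})\psi .$$

Integrating over the cone, and by parts on the spheres, gives

$$4\pi|\psi(p)|\le C_1+\int\Big[\big(|F_{rt}|+|\mathrm{div}A_\perp|+|A_\perp|^2\big)|\psi|+|D^\mu D_\mu\psi|\Big]r\,dr\,d^2n,\tag{20}$$

where $C_1$ depends only on the solution at $\eta_1$. For a neutral field the same holds without the gauge terms.

In this gauge $rA_\perp=\int_0^rr'F_{L\perp}\,dr'$. Together with the $L$ component of Maxwell's equations, this gives

$$|A_\perp|^2\le\frac1r\int_0^r\mathsf G^2r'^2dr',\qquad|\mathrm{div}A_\perp|\le|F_{rt}|+\frac1{r^2}\int_0^r|\phi|\,|D_L\phi|\,r'^2dr'.$$

In (20), the first integral contributes $O(\delta)\sup|\psi|$. The second contributes at most $\|\phi\|_4\|D_L\phi\|_2\|\log(r_1/r)\|_4\sup|\psi|=O(\delta^{3/4})\sup|\psi|$.

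Let $\Lambda$ be the supremum of $1+|\phi|+|D\phi|+|F|$ between $\eta_1$ and any time before $\eta_+$. Apply (20) to $\phi$, $D_\mu\phi$ and $F_{\mu\nu}$. Their wave equations have sources made of $F_{\mu\nu}D^\nu\phi$, of $\overline{D_{[\mu}\phi}D_{\nu]}\phi$, and of terms bounded by $C(1+|\phi|^2)\Lambda$. In a null frame, each product of the first two kinds contains a factor included in $\mathsf G$. So every source is bounded by $C\mathsf G\Lambda$, and

$$\Lambda\le C_1+C\delta^{1/2}\Lambda .$$

For small $\delta$ this bounds $\Lambda$ up to $\eta_+$, and the solution continues.
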